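\documentclass[aps,rmp,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Optimal Photonic Phase Gates in Strongly Interacting Atomic Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg gases can mediate quantum gates between photons, at the price of light
scattering. This loss is usually limited by the optical depth per blockade
radius, $OD_b$, and it has remained unclear how far a large total optical depth,
$OD$, can make up for a small $OD_b$. Here we derive a lower bound on the error
of any cavity-free controlled-phase gate in a frozen, dilute gas. It holds for
arbitrary level schemes, pulse shapes and space- and time-dependent control
fields. We then construct a gate, based on tapered gratings induced in the gas,
that asymptotically attains it. For interactions of finite range the smallest
possible error in a long medium is $2\sqrt{2}/\sqrt{OD\,OD_b}$, including photon
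storage and retrieval. For van der Waals interactions the same construction
gives $\sqrt{20/\pi}/\sqrt{OD\,OD_b}$, with no threshold in $OD_b$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A deterministic gate between two photons requires matter to carry their
interaction, and any atom that refracts light also scatters some of it. Cold
Rydberg gases under conditions of electromagnetically induced transparency (EIT)
offer a particularly good balance between the two effects, because a single
excitation changes the optical response of every atom within a blockade radius
$z_b$ \cite{Friedler2005,Gorshkov2011}. Gates of this kind have been demonstrated
in free space \cite{Tiarks2019} and in an optical resonator \cite{Stolz2022}.

In the simplest scheme one photon is stored in the gas and a second passes
through it. As reviewed by \citet{Murray2016}, the second photon is then lost with
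probability $5\pi/(2OD_b)$ for large $OD_b$, and a phase of $\pi$ is out of reach
on two-photon resonance below $OD_b\approx6$. Colliding polaritons likewise need a
large $OD_b$ \cite{Bienias2020}. Dipolar exchange lowers the loss
\cite{Thompson2017}, which however is still set by the optical depth of the
collision region. This quantity is hard to increase, since dense gases dephase
Rydberg excitations \cite{Baur2014}. The total optical depth $OD$, on the other
hand, can be raised by making the medium longer.

\citet{Lahad2017} showed that this helps. Building on optically induced band gaps
\cite{Andre2002,Hafezi2012}, they turned the gas into its own resonator by means
of a uniform Bragg grating. Their analytical estimate corresponds to a gate loss
$\propto(OD\,OD_b^2)^{-1/3}$, and their numerical optimisation was fitted by
$OD^{-0.43}$. In related work without Rydberg interactions, \citet{Iakoupov2018}
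used stationary light to enhance the effect of a single atom. They obtained an
error $\pi/\sqrt{OD\,OD_1}$, where $OD_1$ is the optical depth of that one atom,
typically far below $OD_b$. Each of these results concerns a particular protocol.
For gates between Rydberg atoms there are bounds that hold for all protocols
\cite{Wesenberg2007,Doultsinos2025}, but we are not aware of a counterpart for
photons in an extended medium.

In this article we derive such a bound and show that it can be reached. For any
repulsive potential of range $z_b$, the smallest gate error $\epsilon$ satisfies
\begin{equation}\label{eq:main}
\lim_{OD\to\infty}\sqrt{OD\,OD_b}\;\epsilon_{\min}=2\sqrt2 ,
\end{equation}
where the medium is lengthened at fixed density. The rest of this section defines
the model and the error. Section \ref{sec:limit} proves the lower bound, and
Section \ref{sec:gate} constructs the optimal gate.

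\subsection{Light propagation in a driven Rydberg gas}

We use the standard one-dimensional description of a frozen, dilute gas of density
$\rho$ filling $0\le z\le L$ \cite{Fleischhauer2000,Gorshkov2011}. With the
collective coupling $G=g\sqrt\rho$ and the polarisation decay rate $\gamma$, the
amplitude absorption length is $l=c\gamma/G^2$. As in \citet{Murray2016},
\begin{equation}
OD=L/l,\qquad OD_b=z_b/l .
\end{equation}

The two photons, $j=1,2$, are distinguishable. Each has a wave function
$\psi_j=(E_+,E_-,A)$, made up of forward and backward field envelopes $E_\pm(z,t)$
and a vector $A=(P_+,P_-,S_1,S_2,\dots)$ of atomic amplitudes inside the medium.
Here $P_\pm$ are the polarisations phase matched to $E_\pm$. The $S_n$ stand for
any number of further coherences, such as Rydberg spin waves, shelving states or
higher spatial harmonics. They evolve according to
\begin{align}
\label{eq:E}
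(\partial_t\pm c\partial_z)E_\pm&=iGP_\pm,\\
\label{eq:A}
\partial_tA&=iG\,(E_+,E_-,0,\dots)-\left[ih_j(z,t)+D_j(z,t)\right]A .
\end{align}
The bounded Hermitian matrix $h_j$ contains all detunings and control fields and
is otherwise arbitrary. The decay matrix $D_j$ is only required to be at least
$\gamma$ times the projector onto $P_\pm$. Light that has left the medium does not
return.

The two-photon wave function $\Psi(x,y,t)$ obeys these equations in each of the
coordinates $x$ (photon 1) and $y$ (photon 2), with an additional term $-iW\Psi$.
The interaction $W$ is Hermitian, acts only when both excitations are atomic and
conserves their distance. It may depend on time and may exchange the two
excitations. The usual case is a potential $V(x-y)$ between two Rydberg states.

Let $\Pi$ project onto configurations in which both excitations are atomic and
$|x-y|\le z_b$. For a protocol of duration $T$, the effect of interactions beyond
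this range is measured by
\begin{equation}
\theta=\int_0^T{\rm d}t\,\|(1-\Pi)W\| ,
\end{equation}
which vanishes if $W$ has range $z_b$. We place no limit on the strength of $W$ at
shorter distances.

\subsection{Gate fidelity}

A photon in the logical state $|0\rangle$ bypasses the gas. In the state
$|1\rangle$ it starts outside the gas as a normalised pulse, incident from either
side or from both. An ideal gate returns single photons in normalised, purely
photonic modes $\bar\psi_j$, which we are free to choose, and returns the pair as
$-\bar\psi_1\bar\psi_2$. We quantify the performance by the
Choi--Jamio{\l}kowski fidelity \cite{Das2016,Iakoupov2018}
\begin{equation}\label{eq:F}
F=1-\epsilon=\frac1{16}\left|1+\langle\bar\psi_1|\psi_1\rangle
+\langle\bar\psi_2|\psi_2\rangle-\langle\bar\psi_1\bar\psi_2|\Psi\rangle\right|^2
\end{equation}
at time $T$. It accounts for loss, mode distortion and phase errors, without
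postselection. In this measure the single-pass scheme has
$\epsilon\approx5\pi/(8OD_b)$, because only one of the four basis states suffers
the loss quoted above.

\section{Limits to photonic phase gates}
\label{sec:limit}

The origin of the bound is easily described. By Eq.(\ref{eq:E}), the field can
only change along its path by polarising the atoms, so every field gradient causes
scattering. Suppose that the light intensity near the other excitation is raised
to the equivalent of $N$ passes. A conditional sign change then costs a loss
$4/(N\,OD_b)$ within the blockade region. But the field has to rise to this level
from the open ends of the medium, which costs $8N/OD$. Minimising a quarter of the
sum gives Eq.(\ref{eq:main}). We will now turn both statements into inequalities
for the full two-photon dynamics, without any adiabatic approximation.

\subsection{Conditional phase and photon loss}

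Let us compare $\Psi$ with the state $\Phi=\psi_1\psi_2$ that would evolve for
$W=0$, and write $p_1,p_2,p_\Phi,p_\Psi$ for the probabilities lost from the
respective wave functions by time $T$. The Cauchy--Schwarz inequality applied to
Eq.(\ref{eq:F}) gives $4F\le4-p_1-p_2-p_\Psi$. Since $p_\Phi\le p_1+p_2$,
\begin{equation}\label{eq:budget}
p_\Phi+p_\Psi\le4\epsilon .
\end{equation}

A good gate must also reverse the overlap $Q(t)=\langle\Phi|(1-\Pi)|\Psi\rangle$,
which starts at $Q(0)=1$. To see this, extend the final states $\psi_1$, $\psi_2$
and $(1-\Pi)\Psi$ to unit vectors $\psi_1'$, $\psi_2'$ and $\Psi'$ by adding
components along new orthogonal directions. Let $\vartheta$ be the phase of the
sum in Eq.(\ref{eq:F}). Because $\Pi\bar\psi_1\bar\psi_2=0$, the squares of the
four distances
\begin{equation*}
|1-e^{i\vartheta}|,\quad\|\psi_1'-e^{i\vartheta}\bar\psi_1\|,\quad
\|\psi_2'-e^{i\vartheta}\bar\psi_2\|,\quad
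\|\Psi'+e^{i\vartheta}\bar\psi_1\bar\psi_2\|
\end{equation*}
add up to $8(1-\sqrt F)\le8\epsilon$. By the triangle inequality
$\|\psi_1'\psi_2'+\Psi'\|$ is at most the sum of these distances, so its square is
at most $32\epsilon$. Hence
\begin{equation}\label{eq:QT}
{\rm Re}\,Q(T)\le-1+16\epsilon .
\end{equation}

To bound the rate at which $Q$ can change, pick one of the states
$\Xi\in\{\Phi,\Psi\}$ and one of the photons $j$. Denote by $E_j^\Xi$ and
$P_j^\Xi$ the parts of $\Xi$ in which this photon occupies $E_\pm$ and $P_\pm$,
respectively. Let $B$ project onto configurations in which its partner is atomic
and $|x-y|\le z_b$. For each of the four choices we define
\begin{equation}\label{eq:defs}
N=\frac{c}{2z_b}\int_0^T\!{\rm d}t\,\|BE\|^2,\quad
s=2\gamma\int_0^T\!{\rm d}t\,\|BP\|^2,\quad
m=2\gamma\int_0^T\!{\rm d}t\,\|(1-B)P\|^2 .
\end{equation}
Thus $N$ counts the passes of the photon across its partner, while $s$ and $m$ are
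its scattering probabilities inside and outside the blockade region. Sums over the
four choices will carry a bar. Eq.(\ref{eq:budget}) implies
\begin{equation}\label{eq:budget2}
\bar s+\bar m\le4\epsilon .
\end{equation}

The projector $\Pi$ commutes with free propagation, with $W$, with the control
matrices $h_j$ and with $D=D_1+D_2$. It fails to commute only with the light-matter
coupling $H_G$, which converts $E_\pm$ into $P_\pm$ and back. The control fields
therefore drop out of
\begin{equation}
\dot Q=-i\langle\Phi|[H_G,\Pi]|\Psi\rangle-i\langle\Phi|(1-\Pi)W|\Psi\rangle
-2\langle\Phi|(1-\Pi)D|\Psi\rangle .
\end{equation}
The time integral of the second term is at most $\theta$ in modulus, and that of
the third at most $\sqrt{p_\Phi p_\Psi}\le2\epsilon$. The first term is bounded by
\begin{equation}
G\sum_j\left(\|BE_j^\Phi\|\,\|BP_j^\Psi\|+\|BE_j^\Psi\|\,\|BP_j^\Phi\|\right).
\end{equation}
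Applying the Cauchy--Schwarz inequality to the sum and to the time integral, and
using Eqs.(\ref{eq:QT}) and (\ref{eq:defs}), we obtain
\begin{equation}\label{eq:X}
X\equiv\sqrt{OD_b\,\bar N\bar s}\;\ge\;2-18\epsilon-\theta .
\end{equation}
Scattering inside the blockade region can thus only be avoided if $\bar N$ is
large.

\subsection{Intensity build-up}
\label{subsec:buildup}

Next we show that a large $N$ entails scattering elsewhere. Some care is needed,
since the partner excitation could be moved around to follow a short and intense
pulse. We deal with this by a weighted conservation law of the type introduced by
\citet{Morawetz1968}, which uses only that the partner cannot outrun light.

Consider photon 1 in either of the two states; photon 2 is treated identically.
Its field components $E_\sigma(x,y,t)$, $\sigma=\pm$, are vectors in the internal
index of the partner. Their equation of motion does not contain $W$, and
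$n_\sigma=|E_\sigma|^2$ obeys
\begin{equation}\label{eq:cont}
\partial_tn_\sigma+\sigma c\,\partial_xn_\sigma+\partial_yj_\sigma
=-q_\sigma+2{\rm Re}\left(iGE_\sigma^\dagger P_\sigma\right).
\end{equation}
Here $q_\sigma=2E_\sigma^\dagger D_2E_\sigma\ge0$ describes the decay of the
partner. The current $j_\sigma$ is carried, at speed $\pm c$, by the photonic
components of the partner alone. Consequently
$cn_\sigma-\sigma j_\sigma\ge c|BE_\sigma|^2$.

The last term of Eq.(\ref{eq:cont}) is bounded by
$2G|BE_\sigma||BP_\sigma|+2G|E_\sigma||(1-B)P_\sigma|$. We collect the first of
these contributions, together with the decay and the initial and final values,
into
\begin{equation}
C=\sum_\sigma\int{\rm d}x\,{\rm d}y\left[n_\sigma(0)+n_\sigma(T)
+\int_0^T{\rm d}t\left(q_\sigma+2G|BE_\sigma||BP_\sigma|\right)\right]\le2+2K,
\end{equation}
where $K=\sqrt{OD_b\,Ns}$. The inequality holds because the initial probability is
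one, as is the sum of the final and the lost probability. For the second
contribution we define
\begin{equation}\label{eq:k}
k(x)=G\sum_\sigma\int{\rm d}t\,{\rm d}y\,|E_\sigma||(1-B)P_\sigma|
\le\sqrt{\frac{J(x)\,\tilde m(x)}{2l}} .
\end{equation}
In this expression $J(x)=c\sum_\sigma\int{\rm d}t\,{\rm d}y\,n_\sigma$ is the total
flux through $x$ in both directions, and $\tilde m(x)$ is the density of $m$ with
respect to $x$. We split $C=C_<+C_>$ and $m=m_<+m_>$ into their parts from $x<L/2$
and $x>L/2$, and set
\begin{equation}
U_<(x)=C_<+2\int_0^xk\,{\rm d}x',\qquad U_>(x)=C_>+2\int_x^Lk\,{\rm d}x' .
\end{equation}

Now multiply Eq.(\ref{eq:cont}) by $\sigma\mu(x-y)$, where $\mu(z)=z/(2z_b)$ for
$|z|\le z_b$ and $\mu=\pm1/2$ beyond. Sum over $\sigma$ and integrate over $x$, $y$
and $t$. The spatial derivatives produce
$\sum_\sigma\int\mu'\,(cn_\sigma-\sigma j_\sigma)\ge N$, and all other terms carry a
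weight $|\mu|\le1/2$. Therefore
\begin{equation}\label{eq:NU}
2N\le C+2\int_0^Lk\,{\rm d}x=U_<(L/2)+U_>(L/2).
\end{equation}

If we instead multiply by $\sigma$ and integrate over all positions of photon 1 to
the left of $x\le L/2$, the spatial derivatives produce $J(x)$, and we find
$J(x)\le U_<(x)$. Eq.(\ref{eq:k}) then gives
$\partial_x\sqrt{U_<}\le\sqrt{\tilde m/(2l)}$, so that
\begin{equation}
\sqrt{U_<(L/2)}\le\sqrt{C_<}+\sqrt{OD\,m_</4}.
\end{equation}
This step is a version of the inequality of \citet{Opial1960}. The right half of
the medium obeys the same bound. Combining the two with Eq.(\ref{eq:NU}) by the
triangle inequality in $\mathbb R^2$ yields
\begin{equation}\label{eq:N}
\sqrt N\le\sqrt{1+K}+\sqrt{OD\,m/8}.
\end{equation}

\subsection{Minimum gate error}

The four inequalities (\ref{eq:N}) can be combined in the same way. Since
$\bar K\le X$, they give $\sqrt{\bar N}\le\sqrt{4+X}+\sqrt{OD\,\bar m/8}$. We
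multiply this by $\sqrt{OD_b\,\bar s}$ and use $\bar s\le4\epsilon$ and
$\sqrt{\bar s\bar m}\le2\epsilon$ from Eq.(\ref{eq:budget2}), with the result
\begin{equation}
X\le2\sqrt{OD_b\,\epsilon\,(4+X)}+\epsilon\sqrt{OD\,OD_b/2}.
\end{equation}
The ratio of the right-hand side to $X$ decreases with $X$. The inequality thus
remains true if $X$ is replaced by its lower bound (\ref{eq:X}), whenever that is
positive. As this lower bound is at most 2, we arrive at
\begin{equation}\label{eq:bound}
\boxed{\;\epsilon\sqrt{OD\,OD_b/2}+\sqrt{24\,OD_b\,\epsilon}+18\epsilon\;\ge\;2-\theta\;}
\end{equation}
which is trivially true in the remaining case. Eq.(\ref{eq:bound}) holds for every
protocol described by Eqs.(\ref{eq:E}) and (\ref{eq:A}) and for all parameter
values. For an interaction of range $z_b$ and fixed $OD_b$ it implies
\begin{equation}\label{eq:lower}
\epsilon\ge\frac{2\sqrt2}{\sqrt{OD\,OD_b}}\left[1-O(OD^{-1/4})\right],
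\end{equation}
regardless of the duration of the gate.

\subsubsection{Van der Waals interactions}

The length $z_b$ in Eq.(\ref{eq:bound}) can be chosen at will. For $V(z)=C_6/z^6$
one has $\theta=|C_6|T/z_b^6$, which equals one at $z_T=(|C_6|T)^{1/6}$. A gate of
duration $T$ therefore obeys
\begin{equation}\label{eq:vdWlower}
\epsilon\ge\left[\sqrt2-o(1)\right]\frac{l}{\sqrt{Lz_T}}
\end{equation}
as $L/z_T$ and $Lz_T/l^2$ become large. Slowing down the gate lowers this limit
only as $T^{-1/12}$.

\subsubsection{Unidirectional propagation}

Many proposals let each photon travel in one direction only, possibly with
storage or a varying group velocity. If $W$ does not exchange positions, the
photon then crosses any plane at most once, so that $J(x)\le1$. Eqs.(\ref{eq:k})
and (\ref{eq:NU}) give $N\le1+K+\sqrt{OD\,m/2}$, and hence
$\bar N\le4+X+\sqrt{2\,OD\,\bar m}$. Eq.(\ref{eq:budget2}) implies
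$\bar s\sqrt{\bar m}\le16\epsilon^{3/2}/\sqrt{27}$, and it follows that
\begin{equation}
X^2\le4\,OD_b\,\epsilon\,(4+X)+16\,OD_b\sqrt{2\,OD/27}\;\epsilon^{3/2}.
\end{equation}
For $\theta=0$, fixed $OD_b$ and $OD\to\infty$, Eq.(\ref{eq:X}) then requires
\begin{equation}\label{eq:oneway}
\epsilon\ge[1-o(1)]\left(\frac{27}{32\,OD\,OD_b^2}\right)^{1/3}.
\end{equation}
Such schemes cannot approach Eq.(\ref{eq:lower}). The light has to be reflected
inside the gas.

\section{Optimal photonic phase gate}
\label{sec:gate}

The derivation also suggests how to reach the bound. The estimates of Section
\ref{subsec:buildup} are tight when the field amplitude rises linearly from both
ends of the medium to a partner excitation at its centre. We will create a
resonator with this triangular mode, which is a tapered version of a phase-shifted
Bragg grating \cite{Haus1976}. The gate then follows the familiar sequence of
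cavity schemes \cite{Duan2004,Das2016}: photon 2 is stored at the centre, photon 1
is reflected from the medium, and photon 2 is retrieved.

We allow any nonzero potential $V(z)\ge0$ that falls off at least as $z^{-6}$, and
neglect Rydberg-state decay as in the single-pass result. Photon 1 is coupled to
its Rydberg state with Rabi frequency $2\Omega$ and single-photon detuning
$\Delta>0$. We hold the EIT linewidth $\Gamma_0=\Omega^2/\Delta$ fixed, and with it
the blockade radius. The blockade profile and its effective optical depth are
\begin{equation}\label{eq:ODstar}
\mathcal V(z)=\frac{V(z)}{V(z)+\Gamma_0},\qquad
OD_*=\frac{\left(\int\mathcal V\,{\rm d}z\right)^2}{2l\int\mathcal V^2\,{\rm d}z}.
\end{equation}
All other parameters are tied to the small number $\delta=OD^{-1/8}$, starting with
$\Delta=\gamma/\delta$. The constants in the $O(\cdot)$ terms below do not depend
on $L$.

\subsection{Tapered atomic mirrors}

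Let the forward and backward fields of photon 1 have opposite circular
polarisations and form EIT ladders to two Rydberg sublevels, with spin waves
$S=(S_+,S_-)$. A Raman field that supplies the difference of their wave vectors
couples the two spin waves, in the spirit of spinor slow light
\cite{Unanyan2010}. Together with a light shift, this produces a Hermitian
$2\times2$ matrix $M_0(x)$ and excites no other spatial harmonics. We take both
sublevels to be shifted by $V(x-y)$ if photon 2 is stored at $y$. With
$M=M_0+V$, Eq.(\ref{eq:A}) reads
\begin{equation}
\partial_tP=iGE+i\Omega S-(\gamma-i\Delta)P,\qquad\partial_tS=i\Omega P-iMS .
\end{equation}
Eliminating $P$ and $S$ in the steady state gives, for $E=(E_+,E_-)$,
\begin{equation}\label{eq:prop}
\sigma_z\partial_xE=-\frac1l\,\frac{i\xi}{1+i\xi}\,E,\qquad
\xi=\frac{\gamma M}{\Omega^2+\Delta M},
\end{equation}
where $\sigma_{x,y,z}$ are Pauli matrices in the space of the two directions.

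The desired mode profile $f(x)$ is continuous and piecewise linear. It rises from
$f(0)=1$ to
\begin{equation}\label{eq:fc}
f_c=\left(\frac{OD}{8\,OD_*}\right)^{1/4}\propto\delta^{-2}
\end{equation}
at $x_1=L/2-\delta L$, stays constant up to $x_2=L/2+\delta L$, and falls to
$f(L)=\delta^3$. We define $w(x)$ as the small root of $w/(1+w^2)=-lf'/f$. Since
$l|f'|=O(\delta^6)$, we have $w=O(\delta^3)$ and $\Delta w/\gamma=O(\delta^2)$. The
choice
\begin{equation}
M_0=\Omega^2\,\frac{\gamma w\,\sigma_y+\Delta w^2}{\gamma^2-\Delta^2w^2}
\end{equation}
then gives $\xi=w\sigma_y$ for $V=0$. It describes two gratings of opposite sign,
separated by an ordinary EIT medium in the gap $x_1<x<x_2$.

For $V=0$, Eq.(\ref{eq:prop}) becomes
\begin{equation}
\partial_xE=\left(\frac{f'}{f}\,\sigma_x-\alpha\,\sigma_z\right)E,\qquad
\alpha=l\,(1+w^2)\left(\frac{f'}{f}\right)^2 .
\end{equation}
The combinations $u=(E_++E_-)/f$ and $v=f(E_+-E_-)$ obey $u'=-\alpha v/f^2$ and
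$v'=-\alpha f^2u$. Their ratio is related to the local reflection amplitude
$r=E_-/E_+$ and satisfies
\begin{equation}\label{eq:Y}
Y=\frac vu=f^2\,\frac{1-r}{1+r},\qquad Y'=-\alpha f^2+\frac{\alpha}{f^2}\,Y^2 .
\end{equation}
Photon 1 is incident from the left, so that $r(L)=0$ and $Y(L)=f(L)^2$.

\subsection{Conditional reflection}

\subsubsection{Empty medium}

Without a stored excitation, Eq.(\ref{eq:Y}) holds throughout the medium. Upon
integrating from right to left, $Y$ stays real and non-negative, and
$-Y'\le\alpha f^2$. Therefore
\begin{equation}\label{eq:Ybound}
0\le Y(x)\le f(L)^2+l\int_0^L(1+w^2)f'^2\,{\rm d}x
=\frac{4f_c^2}{OD}\left[1+O(\delta)\right].
\end{equation}
The reflection amplitude $r_0=[1-Y(0)]/[1+Y(0)]$ is real and obeys
\begin{equation}\label{eq:r0}
1-r_0\le\frac{8f_c^2}{OD}\left[1+O(\delta)\right].
\end{equation}

\subsubsection{Blockaded medium}

Now let an excitation be stored at $y$, with $|y-L/2|\le\delta L/2$, and omit for
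the moment the tail of $V$ outside the gap. The right mirror is then unchanged, and
Eq.(\ref{eq:Ybound}) gives $r(x_2)=e^{-2\kappa}$ with
$\tanh\kappa=Y(x_2)/f_c^2=O(\delta^8)$. In the gap $\xi=\delta\,\mathcal V(x-y)$,
and $r(x_1)=r(x_2)e^{-2\Lambda}$ with
\begin{equation}\label{eq:Lambda}
\Lambda=\frac1l\int_{x_1}^{x_2}\frac{i\xi\,{\rm d}x}{1+i\xi}
\simeq\frac{i\delta}{l}\int\mathcal V\,{\rm d}z
+\frac{\delta^2}{l}\int\mathcal V^2\,{\rm d}z .
\end{equation}
Both the real and the imaginary part have relative corrections $O(\delta^2)$,
uniformly in $y$. The inverse $Z=1/Y$ takes the value
$Z(x_1)=f_c^{-2}\coth(\kappa+\Lambda)$. From $\coth z=1/z+O(z)$ and
Eq.(\ref{eq:ODstar}) we find
\begin{equation}
|Z(x_1)|=O(\delta^3),\qquad
{\rm Re}\,Z(x_1)=\frac{1+O(\delta)}{2f_c^2\,OD_*}.
\end{equation}

In the left mirror $Z'=\alpha f^2Z^2-\alpha/f^2$, so that
\begin{equation}\label{eq:Zbound}
|Z(x)-Z(x_1)|\le\max_{[x,x_1]}|Z|^2\int_0^{x_1}\alpha f^2\,{\rm d}x'
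+\int_0^{x_1}\frac{\alpha}{f^2}\,{\rm d}x' .
\end{equation}
The first integral is $O(\delta^4)$, and the second is at most $lf'=O(\delta^6)$.
Hence $|Z|$ remains $O(\delta^3)$ and $Z(0)=Z(x_1)+O(\delta^6)$. The reflection
amplitude is $r_1=-[1-Z(0)]/[1+Z(0)]=-1+2Z(0)+O(\delta^6)$, which gives
\begin{equation}\label{eq:r1}
1+{\rm Re}\,r_1=\frac{1+O(\delta)}{f_c^2\,OD_*}.
\end{equation}
The stored excitation thus reverses the sign of the reflected field, although it
shifts the phase by only $O(\delta)$ per pass.

It remains to restore the tail of $V$. In the mirrors it changes the eigenvalues of
$\xi$ by at most $2\delta V/\Gamma_0$, and the mirrors are at least
$\delta L/2=l\delta^{-7}/2$ away from $y$. The change of the coefficient matrix in
Eq.(\ref{eq:prop}) therefore has an integrated norm $O(\delta^{36})$. The
integrated norm of the unperturbed matrix is $\ln[f_c^2/f(L)]+O(\delta)$, whose
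exponential is $O(\delta^{-7})$. By the Dyson series, the transfer matrix across
the medium changes by $O(\delta^{29})$. For $E(L)=(1,0)$ a passive medium has
$|E_+(0)|\ge1$ and $|r_1|\le1$, so $r_1$ also changes by only $O(\delta^{29})$.
Eq.(\ref{eq:r1}) thus holds for the full potential.

Finally, both reflection amplitudes are continuous functions of the photon
frequency at resonance and are bounded by one. We choose $\bar\psi_1$ as the mirror
image of the incident pulse. For a sufficiently long pulse, dominated convergence
shows that the overlaps with this mode, averaged over the stored spin wave, differ
from their steady-state values by less than $\delta^6$.

\subsection{Storage and retrieval}

Confining photon 2 to the gap causes some loss, which we now show to be of higher
order. For a step of the protocol with evolution operator $\mathcal K$, normalised
input $\phi$ and intended normalised output $\phi'$, define
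\begin{equation}
\mathcal D^2=2-2{\rm Re}\langle\phi'|\mathcal K\phi\rangle
=\|\mathcal K\phi-\phi'\|^2+1-\|\mathcal K\phi\|^2 .
\end{equation}
If the scattered light is kept as part of the state, the evolution is isometric
and $\mathcal D$ is an ordinary distance. The value of $\mathcal D$ for a sequence
of steps is therefore at most the sum of the individual values.

Photon 2 travels forward under resonant EIT with a constant control field
$\Omega_2$, which is switched off while photon 1 is reflected. Let $\bar S$ be a
smooth, normalised envelope of fixed shape, scaled to have a support of length
$\delta L$. Inside the medium we consider the ideal dark-state polariton
\cite{Fleischhauer2000}
\begin{equation}
S=\bar S(z-v_2t),\qquad E=-\frac{\Omega_2}{G}S,\qquad
P=\frac{iv_2}{\Omega_2}\partial_zS,\qquad v_2=\frac{c\,\Omega_2^2}{\Omega_2^2+G^2},
\end{equation}
and continue $E$ as a free field outside. This solves the equations for $E$ and $S$
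exactly, and that for $P$ up to a residual $R=(\partial_t+\gamma)P$. Because
$\gamma v_2/\Omega_2^2\le l$,
\begin{equation}
\gamma\int{\rm d}t\,\|P\|^2\le Ll\,\|\bar S'\|^2=O(\delta^6).
\end{equation}
For $v_2\le\gamma\delta L$, the integral $\gamma^{-1}\int{\rm d}t\,\|R\|^2$ is of
the same order.

The difference $\chi$ between the exact and the ideal solution vanishes initially
and is driven only through its damped component $\chi_P$,
\begin{equation}
\partial_t\|\chi\|^2\le-2\gamma\|\chi_P\|^2+2\|\chi_P\|\,\|R\|
\le-\gamma\|\chi_P\|^2+\|R\|^2/\gamma .
\end{equation}
Hence both $\|\chi\|^2$ and the scattering probability
$2\gamma\int{\rm d}t\,\|P+\chi_P\|^2$ are $O(\delta^6)$. For small enough
$\Omega_2$, the ideal solution is normalised to within $O(\delta^6)$, and its $E$
and $P$ components have a weight $O(\delta^6)$ once it reaches the centre. Storage
into the spin wave $\bar S$ therefore has $\mathcal D=O(\delta^3)$. The same
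estimate applies to forward retrieval, with $\bar\psi_2$ taken as the ideal
outgoing pulse. In the intended sequence photon 1 is outside the medium during both
steps, so the interaction plays no role in them.

\subsection{Gate performance}

With the choice (\ref{eq:fc}), the leading terms of Eqs.(\ref{eq:r0}) and
(\ref{eq:r1}) both equal $\epsilon_0=\sqrt{8/(OD\,OD_*)}\propto\delta^4$. The
reflection step thus has $\mathcal D\le\sqrt{2\epsilon_0}\,[1+O(\delta)]$, with or
without a stored photon. Storage and retrieval add $O(\delta^3)$, which is again a
relative correction $O(\delta)$. The real part of the sum in Eq.(\ref{eq:F}) is
consequently at least $4-2\epsilon_0[1+O(\delta)]$, and the complete gate achieves
\begin{equation}\label{eq:upper}
\boxed{\;\epsilon\le\frac{2\sqrt2}{\sqrt{OD\,OD_*}}\left[1+O(OD^{-1/8})\right]\;}
\end{equation}

Suppose that $V$ is positive for $|z|<z_b$ and vanishes beyond. As $\Gamma_0$ is
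lowered, $\mathcal V$ tends to one within this range and $OD_*\to OD_b$. Since
$\Gamma_0$ is arbitrary, Eqs.(\ref{eq:lower}) and (\ref{eq:upper}) together prove
Eq.(\ref{eq:main}).

For van der Waals interactions, with $V(z_b)=\Gamma_0$, the two integrals in
Eq.(\ref{eq:ODstar}) are $2\pi z_b/3$ and $5\pi z_b/9$. Then $OD_*=2\pi\,OD_b/5$
and
\begin{equation}\label{eq:vdW}
\epsilon\le\frac{\sqrt{20/\pi}}{\sqrt{OD\,OD_b}}\left[1+O(OD^{-1/8})\right].
\end{equation}
This replaces the single-pass error $5\pi/(8OD_b)$ and holds for every $OD_b>0$.

The explicit bounds also permit a comparison at finite optical depth.
\citet{Lahad2017} consider a hard-sphere blockade at the centre of the medium and
ideal storage. For $OD=10^4$ and $OD_b=\pi$ in our notation, their optimised
uniform grating gives $-\ln|r_0r_1|=0.08$, which corresponds to $F\approx0.96$.
Under the same assumptions, let the gap coincide with the blockade region and take
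$f_c^2=20$, $f(L)=0.03$ and $\Delta=10\gamma$. Eq.(\ref{eq:Ybound}) gives
$Y(0)<0.0073$. With $\Lambda=2\pi i/(10+i)$, Eq.(\ref{eq:Zbound}) places $Z(0)$
within $3\times10^{-4}$ of $\coth(\Lambda)/20\approx0.0091-0.0689i$. The fidelity
$F=|2+r_0-r_1|^2/16$ is then $0.98$, so the error is about halved already at this
optical depth.

\section{Summary and outlook}

We have determined how well a long, frozen atomic gas can act as a photonic phase
gate without external mirrors. For interactions of finite range the answer is
Eq.(\ref{eq:main}), in which both the exponent and the prefactor are optimal. The
total optical depth and the optical depth per blockade radius enter only through
their product. A static grating reaches the limit, so no time-dependent control
sequence or additional atomic level can improve on it at leading order.

The lower bound remains valid in the presence of additional atomic decay, but its
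attainment relies on idealisations. The optimal resonator holds photon 1 for
roughly $\sqrt{OD/OD_b}$ slow-light transit times, and the pulse must be longer
still. Rydberg-state decay, atomic motion and diffraction, which we have neglected,
will therefore limit the useful length of a real medium. The corrections in
Eq.(\ref{eq:upper}) also decrease slowly, so that designs at moderate $OD$ should
be based on Eq.(\ref{eq:prop}) directly.

Two theoretical questions remain open. For van der Waals interactions,
Eq.(\ref{eq:vdW}) refers to a fixed blockade radius and Eq.(\ref{eq:vdWlower}) to a
fixed gate duration, and we have not found the optimum at fixed duration. Nor have
we shown that the unidirectional bound (\ref{eq:oneway}) can be attained.

The assumptions behind Eq.(\ref{eq:bound}) also indicate where larger gains may be
found. External resonators return light that has left the gas
\cite{Das2016,Stolz2022}, ordered arrays suppress the independent scattering of the
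atoms \cite{Moreno2021}, and moving atoms could bring excitations together without
optical transport. Heralded operation \cite{Iakoupov2018} avoids the bound in a
different way, by turning loss into a finite success probability. It would be
interesting to extend the present approach to these settings.

\end{document}
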